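\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}
\title{How little does it take to count double squares?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Deza, Franek, and Thierry proved that a string of length $n$ has at most
$\lfloor 5n/6\rfloor$ FS-double squares, and hence at most
$\lfloor 11n/6\rfloor$ distinct squares. Brlek and Li later obtained the bound
$n-d$ for the number of distinct squares, where $d$ is the number of distinct
symbols. We simplify their method to three lemmas, each proved in one paragraph,
and deduce the bound $\lfloor (n-d)/2\rfloor$ for FS-double squares. The proof
uses no structure theory of double squares, no periodicity theorem, no analysis
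of exponents, and no linear algebra. The only fact taken for granted is that a
connected graph on $k$ vertices has at least $k-1$ edges.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A \emph{square} is a string $u^2=uu$, where the non-empty string $u$ is called
its \emph{generator}. In 1998 Fraenkel and Simpson~\cite{FS} represented each
square of a string of length $n$ by its rightmost occurrence, and bounded the
number of distinct squares by $2n$. Two rightmost occurrences with a common
starting position form an \emph{FS-double square}. By classifying the ways in
which one FS-double square can follow another, Deza, Franek, and
Thierry~\cite{DFT} showed that there are at most $\lfloor 5n/6\rfloor$ of them,
which lowers $2n$ to $\lfloor 11n/6\rfloor$.

In 2022 Brlek and Li~\cite{BL} proved that a string with $d$ distinct symbols has
at most $n-d$ distinct squares, and this implies both bounds of~\cite{DFT}. They
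group the squares by the conjugacy classes of their primitive roots, find for
each class as many circuits in the Rauzy graphs as it has squares, and use the
lexicographically greatest edges to show that the circuits are linearly
independent. Li, Pachocki, and Radoszewski~\cite{LPR} extended the method to
higher powers, and Li and Song~\cite{LS} used it to reach
$n-\frac12\sqrt n+5$. The simplest versions of the argument known to us are those
of Tomita, Guo, and I~\cite{TGI} and, in the setting of circular strings, of
Hamai~\cite{H}. Both rest on three ingredients: an exact count of each class in
terms of its largest exponent and the rotations attaining it; the fact that
Lyndon words have no border; and the theorem giving the dimension of the cycle
space of a graph.

We give a proof that needs none of the three. The main saving is in the first:
squares of one class that start within one period must end at different
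positions, and this remark replaces the whole analysis of exponents and
rotations (Lemma~\ref{cover}). Working with infinite periodic strings reduces the
second to a standard lexicographic inequality (Lemma~\ref{separate}). In place of
the third, we delete one edge for each square and check that the graphs stay
connected (Lemma~\ref{detour}); deleting the greatest edge of a cycle is the
device familiar from minimum spanning trees~\cite{K}. The bound $n-d$ and the
plan of the proof, namely the classes, the graphs, and the extremal edges, are
due to Brlek and Li. Only the simplification is claimed here.

\section{Combinatorics of squares in periodic strings}

\subsection{Preliminaries}

Throughout, $x=x[1..n]$ is a non-empty string with $d$ distinct symbols, and
$s(x)$ is the number of distinct squares among its factors. We fix an order on
the symbols, and compare strings of equal length, finite or infinite,
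lexicographically. An integer $p\geq 1$ is a \emph{period} of a string $y$ if
$y[i]=y[i+p]$ whenever both sides are defined.

Let $y=u^\infty=uuu\cdots$, and let $p$ be its least period. If $q>p$ is a period
of $y$, then so is $q-p$, since $y[i+q-p]=y[i+q]=y[i]$. Thus every period of $y$
is a multiple of $p$. The string $y$ has finitely many suffixes, and each of them
is a suffix of all the others. They therefore have the same periods and the same
factors, and in each of them every factor has an occurrence starting at one of
the positions $1,\dots,p$.

\subsection{Tracks}

\begin{definition}
The \emph{track} of a square $u^2$ is the greatest suffix of $u^\infty$. A
\emph{track of $x$} is the track of some square occurring in $x$. It has
\emph{type} $(p,t)$ if its least period is $p$ and it is the track of exactly $t$
distinct squares of $x$.
\end{definition}

Note that no suffix of a track is greater than the track itself. Note also that
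if $u^2$ has a track $y$ of type $(p,t)$, then $u^2$ is a factor of $y$ and $p$
divides $|u|$. For instance, with $a<b$, the squares $(ab)^2$, $(ba)^2$, and
$(abab)^2$ all have the track $(ba)^\infty$.

\begin{lemma}[Covering lemma]\label{cover}
If $y$ is a track of $x$ of type $(p,t)$, then every factor $w$ of $y$ with
$|w|\leq p+t$ is a factor of $x$.
\end{lemma}

\begin{proof}
Take a suffix of $y$ in which $w$ starts at position $p$, and so ends no later
than at $2p+t-1$. In this suffix, choose for each of the $t$ squares an
occurrence starting at one of the positions $1,\dots,p$. The length of each
square is a multiple of $2p$, so its ending position determines its starting
position, and hence the square. The $t$ ending positions are thus distinct, and
all are at least $2p$. One of them is therefore at least $2p+t-1$, and the square
ending there contains $w$.
\end{proof}

\begin{lemma}[Separation lemma]\label{separate}
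If two tracks $y$ and $y'$ have a common prefix at least as long as each of their
least periods, then $y=y'$.
\end{lemma}

\begin{proof}
Write $y=z^\infty$, where $|z|$ is the least period of $y$. Then $y'=zy''$ for a
suffix $y''$ of $y'$. As $y''\leq y'$, we get $y'\leq zy'$. Iterating gives
$y'\leq z^ky'$ for every $k$, and so $y'\leq z^\infty=y$. By symmetry,
$y\leq y'$.
\end{proof}

\section{Marked factors and distinct squares}

\begin{definition}
For every track $y$ of $x$, of type $(p,t)$, the $t$ prefixes
$y[1..p+1],\dots,y[1..p+t]$ are said to be \emph{marked}.
\end{definition}

The marked strings have length at least $2$, and they are factors of $x$ by
Lemma~\ref{cover}. By Lemma~\ref{separate}, different tracks mark different
strings. Hence \emph{$x$ has exactly $s(x)$ marked factors}.

Let $f_m$ be the number of distinct factors of $x$ of length $m$, and let $s_m$
be the number of those that are marked.

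\begin{lemma}[Detour lemma]\label{detour}
For $2\leq m\leq n$, we have $f_m-s_m\geq f_{m-1}-1$.
\end{lemma}

\begin{proof}
Form an undirected graph, with loops and parallel edges allowed, whose vertices
are the factors of $x$ of length $m-1$, and in which each factor $w$ of length
$m$ is an edge joining $w[1..m-1]$ to $w[2..m]$. This is the Rauzy graph. It is
connected, as reading $x$ from left to right gives a walk through all its
vertices. Delete the marked edges one at a time, from the greatest to the least.
It suffices to show that the graph stays connected, since $f_m-s_m$ edges remain
on $f_{m-1}$ vertices. Let $w=y[1..m]$ be the next edge to be deleted, where the
track $y$ has type $(p,t)$ and $p<m\leq p+t$. By Lemma~\ref{cover}, the strings
\[
   y[i..i+m-1],\qquad i=2,\dots,p,
\]
are edges of the original graph. They form a walk, empty if $p=1$, from $y[2..m]$
to $y[p+1..p+m-1]=y[1..m-1]$, that is, from one end of $w$ to the other. None of
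them is greater than $w$, because $y$ is a track. None equals $w$: otherwise $y$
and its suffix starting at $i$ would agree on their first $p$ symbols, hence
everywhere, and $i-1<p$ would be a period of $y$. So all these edges are smaller
than $w$ and have not yet been deleted, and the ends of $w$ remain connected
without it.
\end{proof}

For an illustration, take $x=abaababaab$ with $a<b$. Its five squares give five
marked factors:
\[
\begin{array}{l|l|c|l}
\text{squares} & \text{track} & \text{type} & \text{marked factors}\\ \hline
a^2             & a^\infty       & (1,1) & aa\\
(ab)^2,\ (ba)^2 & (ba)^\infty    & (2,2) & bab,\ baba\\
(aba)^2         & (baa)^\infty   & (3,1) & baab\\
(abaab)^2       & (babaa)^\infty & (5,1) & babaab
\end{array}
\]
For $m=4$, we first delete $baba$, with the detour $abab$, and then $baab$, with
the detour $aaba$, $abaa$. The three remaining edges connect the four vertices
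$aab$, $aba$, $baa$, and $bab$.

\section{Bounding the number of FS-double squares}

\begin{definition}
An \emph{FS-double square} of $x$ is a pair of distinct squares whose rightmost
occurrences in $x$ start at the same position. The number of FS-double squares of
$x$ is denoted by $\delta(x)$.
\end{definition}

The following classical fact serves only to show that counting such pairs is the
same as counting their starting positions. To keep the paper self-contained, we
prove it in Section~\ref{proofs}.

\begin{lemma}[Fraenkel and Simpson~\cite{FS}]\label{two}
No three distinct squares have their rightmost occurrences starting at the same
position.
\end{lemma}

\begin{theorem}\label{main}
A string $x$ of length $n$ with $d$ distinct symbols satisfies
\[
   2\delta(x)\leq s(x)\leq n-d .
\]
\end{theorem}

\begin{proof}
A square has only one rightmost occurrence, so by Lemma~\ref{two} it belongs to
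at most one FS-double square. This gives the first inequality. Since $f_1=d$ and
$f_n=1$, Lemma~\ref{detour} gives
\[
   s(x)=\sum_{m=2}^{n}s_m\leq\sum_{m=2}^{n}(f_m-f_{m-1}+1)=n-d. \qedhere
\]
\end{proof}

\begin{corollary}[Deza, Franek, and Thierry~\cite{DFT}]
A string of length $n$ has at most $\lfloor 5n/6\rfloor$ FS-double squares and at
most $\lfloor 11n/6\rfloor$ distinct squares.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the integers $\delta(x)$ and $s(x)$ are at most $n/2$ and
$n$, respectively.
\end{proof}

Note that the sharper inequality carried through the induction in~\cite{DFT},
namely $\delta(x)\leq\frac56n-\frac13|u|$ with $u^2$ the shorter square of the
first FS-double square, also follows from $\delta(x)\leq n/2$, as $|u|\leq n$.

\section{Proof of Lemma~\ref{two}}\label{proofs}

Direct proofs of this lemma were given by Hickerson (unpublished) and by
Ilie~\cite{I}; the one below is of the same kind. We use the following remark: if
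a string $z$ has period $\alpha$, and a prefix of $z$ of length at least
$\alpha+\beta$ has period $\beta$, then $z$ has period $\beta$. Indeed, for
$i\leq|z|-\beta$, take $j\in\{1,\dots,\alpha\}$ congruent to $i$ modulo $\alpha$;
then $z[i]=z[j]=z[j+\beta]=z[i+\beta]$.

Suppose that the rightmost occurrences of $u^2$, $v^2$, and $w^2$, where
$|u|<|v|<|w|$, start at the same position. After discarding a prefix of $x$, this
is position $1$. We have $|w|<2|u|$, for otherwise $u^2$ would occur again in the
second copy of $w$. Put $\alpha=|v|-|u|$ and $\beta=|w|-|v|$, so that
$\alpha+\beta<|u|$.

Since $v$ occurs at positions $|v|+1$ and $|w|+1$, it has period $\beta$. Since
$u$ occurs at positions $|u|+1$ and $|v|+1$, the factor $v'=x[|u|+1..|u|+|v|]$
has period $\alpha$. Both $v$ and $v'$ begin with $u$. Hence $u$ has both periods
$\alpha$ and $\beta$, and by the remark so do $v$ and $v'$. The prefix $v$ of $x$
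overlaps $v'$ in $\alpha$ positions, so their union $x[1..2|u|+\alpha]$ has
period $\gamma=\min\{\alpha,\beta\}$. Thus $u^2$ occurs again at position
$\gamma+1$, a contradiction. \qed

\begin{thebibliography}{9}

\bibitem{BL}
S.~Brlek and S.~Li.
On the number of squares in a finite word.
\emph{Combinatorial Theory}, 5(1):\#3, 2025. arXiv:2204.10204.

\bibitem{DFT}
A.~Deza, F.~Franek, and A.~Thierry.
How many double squares can a string contain?
\emph{Discrete Applied Mathematics}, 180:52--69, 2015. arXiv:1310.3429.

\bibitem{FS}
A.~S. Fraenkel and J.~Simpson.
How many squares can a string contain?
\emph{Journal of Combinatorial Theory, Series A}, 82(1):112--120, 1998.

\bibitem{H}
R.~Hamai.
An asymptotically tight bound on the number of distinct squares in circular
words. arXiv:2609.32084, 2026.

\bibitem{I}
L.~Ilie.
A simple proof that a word of length $n$ has at most $2n$ distinct squares.
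\emph{Journal of Combinatorial Theory, Series A}, 112(1):163--164, 2005.

\bibitem{K}
J.~B. Kruskal.
On the shortest spanning subtree of a graph and the traveling salesman problem.
\emph{Proceedings of the American Mathematical Society}, 7(1):48--50, 1956.

\bibitem{LPR}
S.~Li, J.~Pachocki, and J.~Radoszewski.
A note on the maximum number of $k$-powers in a finite word.
\emph{Electronic Journal of Combinatorics}, 2024. arXiv:2205.10156.

\bibitem{LS}
S.~Li and Y.~Song.
A graph-theoretic method for pattern-counting problems in words~II.
arXiv:2612.19871, 2026.

\bibitem{TGI}
E.~Tomita, P.~Guo, and T.~I.
Tighter upper bounds on distinct $k$-powers via left Lyndon trees.
arXiv:2602.12711, 2026.

\end{thebibliography}

\end{document}
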